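\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gev}{\mathfrak{g}_{\bar 0}}
\newcommand{\god}{\mathfrak{g}_{\bar 1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Good gradings of basic Lie superalgebras\\ via graded Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
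We give a short proof of the classification of good $\Z$-gradings of basic Lie superalgebras over an algebraically closed field $\F$ of characteristic zero. For $\gl(m|n)$ and $\osp(m|2n)$ it rests on the graded Jordan form and the identity $\F[x,y]/(x^k,y^\ell,x+y)=\F[x]/(x^{\min(k,\ell)})$. We also correct the known lists for $\osp(m|2n)$, $\psl(2|2)$ and $F(4)$. In particular, $F(4)$ has good gradings which are not Dynkin.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A finite or affine $W$-superalgebra is built from a Lie superalgebra $\g=\gev\oplus\god$, an even nilpotent element $e$, and a good grading for $e$ \cite{DK,KRW}. Here a $\Z$-grading $\g=\oplus_j\g(j)$, compatible with parity, is \emph{good} for $e\in\gev(2)$ when $\ad e$ maps $\g(j)$ to $\g(j+2)$ injectively if $j\le-1$ and surjectively if $j\ge-1$. The standard example is the \emph{Dynkin grading}, given by $\ad h$ for an $\fsl_2$-triple $\{e,h,f\}\subset\gev$; we allow $e=h=f=0$. The purpose of this paper is to find all good gradings of $\gl(m|n)$ and of the basic Lie superalgebras by an elementary argument.

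For simple Lie algebras the classification is due to A.G.~Elashvili and V.G.~Kac \cite{EK}, who introduced pyramids; see also the exposition of type $A$ by W.~Wang \cite{W}. K.~Baur and N.~Wallach treated even gradings independently \cite{BW}. J.~Brundan and S.~Goodwin described good $\mathbb{R}$-gradings by linear inequalities, obtained from $\fsl_2$ theory and restricted root systems \cite{BG}. The super case is due to C.~Hoyt \cite{H}. Her proof computes the centralizers of $e$ and of an $\fsl_2$-triple, and shows that a good grading differs from a Dynkin grading by a central element of the latter. It then appeals to \cite{EK} for a basis of the centralizer of $e$ and for the orthogonal and symplectic lists.

We prove Hoyt's theorem for $\gl(m|n)$ as stated, and likewise her results for $\fsl(m|n)$, $\psl(n|n)$ with $n\geq3$, $D(2,1,\alpha)$ and $G(3)$. The three remaining statements of \cite{H} are not correct as written (we refer throughout to the arXiv version). We give a counterexample to each and prove a corrected classification.
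\begin{itemize}
\item For $\psl(2|2)$, a regular nilpotent element has only the Dynkin grading (Remark~\ref{rempsl}).
\item For $\osp(m|2n)$, the condition $|s_k-t_l|\le1$ must read $|s_k|+|t_l|\le1$ (Remark~\ref{remosp}).
\item $F(4)$ has exactly four non-Dynkin good gradings up to conjugacy (Theorem~\ref{thmexc}).
\end{itemize}

The paper is organized as follows. Section~\ref{secprel} fixes notation and recalls the graded Jordan form. Section~\ref{secgood} contains the one computation that we need, Lemma~\ref{key}. In Sections \ref{secgl}, \ref{secpsl} and \ref{secosp} we apply it to $\gl(m|n)$, $\psl(2|2)$ and $\osp(m|2n)$. The exceptional Lie superalgebras come last, in Section~\ref{secexc}, because $F(4)$ requires the answer for $\so(7)$.

Our method is to work with the given grading instead of comparing it with a Dynkin grading, and with the cokernel of $\ad e$ instead of its kernel. The standard module $V$ splits into graded Jordan blocks, which are the rows of the pyramid to be found. The adjoint module is $V\otimes V^*$ or the super exterior square of $V$, so it is enough to know the cokernel of $e$ on a product of two blocks. Modelling this product by $\F[x,y]/(x^k,y^\ell)$ is a standard device (see e.g.\ \cite{II}), and the cokernel is then found by putting $y=-x$. The resulting inequalities are those that the Clebsch--Gordan rule gives in the setting of \cite{BG}. However, the classification for $\gl(m|n)$ and $\osp(m|2n)$ now needs no $\fsl_2$ theory, no root systems and no description of centralizers. We use no result of \cite{H}, and none of the lists in \cite{BG,EK}.

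\section{Preliminaries}\label{secprel}

\subsection{Basic Lie superalgebras}\label{facts}

The basic Lie superalgebras with nonzero odd part are $\fsl(m|n)$ with $m\ne n$, $\psl(n|n)$ with $n\ge2$, $\osp(m|2n)$, $D(2,1,\alpha)$, $G(3)$ and $F(4)$. Let $\g$ be one of these or $\gl(m|n)$. We use the following standard facts \cite{K}.

The even part is reductive, $\gev=\gev'\times\mathfrak{Z}$, with $\gev'$ semisimple and $\mathfrak{Z}$ central in $\gev$. For $\gl(m|n)$, $\fsl(m|n)$, $\psl(n|n)$ and $\osp(2|2n)$, the odd part is a sum $\g^+\oplus\g^-$ of irreducible $\gev$-modules with $[\g^+,\g^-]\neq0$. There is an element $z\in\mathfrak{Z}$ which acts on $\g^\pm$ by $\pm1$; for $\psl(n|n)$ it lies in the center of $\gl(n|n)_{\bar0}$ instead. In all other cases $\god$ is irreducible and $[\god,\god]\ne0$.

The modules $\g^+$ and $\g^-$ are isomorphic only for $\psl(2|2)$. In that case $\god=U\otimes W$, where $U$ is an irreducible $\gev$-module and $W$ is a symplectic plane with form $\omega$, and $\g^\pm=U\otimes w_\pm$ for a basis $w_\pm$ of $W$. The bracket has the form $[u\otimes w,u'\otimes w']=\omega(w,w')\beta(u,u')$. Hence $SL(W)$ acts on $\psl(2|2)$ by automorphisms which fix $\gev$ pointwise.

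The even parts of $D(2,1,\alpha)$, $G(3)$ and $F(4)$ are $\fsl(2)^3$, $G_2\times\fsl(2)$ and $\so(7)\times\fsl(2)$. The odd part of $F(4)$ is $S\otimes\F^2$, where $S$ is the spin module.

\subsection{Strings}

From now on, a \emph{module} is a finite-dimensional vector space $M$ with operators $H$ and $e$ such that $H$ is diagonalizable and $[H,e]=2e$. The eigenvalues of $H$ are called \emph{degrees}, and $M(j)$ is the eigenspace of degree $j$. Tensor products and duals are formed as for representations of a Lie algebra.

The \emph{string} $L(\ell,c)$ of \emph{length} $\ell$ and \emph{center} $c$ is the module with basis $v,ev,\dots,e^{\ell-1}v$, where $e^\ell v=0$ and $v$ has degree $c-\ell+1$. Its degrees are $c-\ell+1,\,c-\ell+3,\dots,c+\ell-1$, and $L(\ell,c)^*\cong L(\ell,-c)$. The next lemma is the well-known graded Jordan form.

\begin{lemma}\label{jordan}
Every module is a direct sum of strings, and these are unique up to isomorphism and order.
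\end{lemma}

\begin{proof}
Let $M\neq 0$, and let $\ell$ be minimal with $e^\ell M=0$. Choose a homogeneous vector $v$ and a homogeneous functional $\lambda$ with $\lambda(e^{\ell-1}v)=1$. Then $N=\{w\mid\lambda(e^iw)=0\text{ for all }i\ge0\}$ is a submodule of codimension at most $\ell$. It meets the string generated by $v$ trivially, since $\lambda(e^{\ell-1-k}w)=a_k$ for $w=\sum_{i\ge k}a_ie^iv$. So the string is a direct summand, and we conclude by induction. The rank of $e^k$ on $M(j)$ counts the strings having both $j$ and $j+2k$ among their degrees, and these numbers determine the strings.
\end{proof}

\section{Good $\Z$-gradings}\label{secgood}

\subsection{Good modules}

\begin{defn}
A module $M$ is \emph{good} if its degrees are integers and $e:M(j)\to M(j+2)$ is injective for $j\le-1$ and surjective for $j\ge-1$. If the degrees of $M$ are rational, $\tau(M)$ denotes the largest degree of $M/eM$, with $\tau(0)=-\infty$.
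\end{defn}

A direct sum is good if and only if every summand is good, and $\tau(M\oplus N)=\max(\tau(M),\tau(N))$. The following observation is the argument of \cite[Theorem 1.3]{EK}.

\begin{lemma}\label{dual}
A self-dual module $M$ with integer degrees is good if and only if $\tau(M)\le0$.
\end{lemma}

\begin{proof}
The surjectivity condition says that $\tau(M)\le0$. The kernel of $e$ on $M(j)$ is dual to $(M^*/eM^*)(-j)$, so the injectivity condition says that $\tau(M^*)\le0$.
\end{proof}

\subsection{Tensor products of strings}

\begin{lemma}\label{key}
Let $L=L(k,a)$ and $L'=L(\ell,b)$, with $a,b$ rational.
\begin{enumerate}[(i)]
\item $\tau(L\otimes L')=a+b-|k-\ell|$.
\item Split $L\otimes L=S^2L\oplus\Lambda^2L$ into the eigenspaces of the flip. The eigenspace for $(-1)^{k-1}$ has $\tau=2a$. The other one has $\tau=2a-2$ if $k>1$, and is zero if $k=1$.
\end{enumerate}
\end{lemma}

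\begin{proof}
Identify $L\otimes L'$ with $\F[x,y]/(x^k,y^\ell)$, so that $e$ is multiplication by $x+y$ and $x^iy^j$ has degree $a+b-k-\ell+2(i+j+1)$. The cokernel of $e$ is
\[
\F[x,y]/(x^k,y^\ell,x+y)=\F[x]/(x^r),\qquad r=\min(k,\ell).
\]
Its top element $x^{r-1}$ has degree $a+b-k-\ell+2r$, which gives (i). If $L=L'$, the flip commutes with $e$ and exchanges $x$ and $y$. In the cokernel $y=-x$, so the flip multiplies $x^i$ by $(-1)^i$. Since $x^{k-1}$ and $x^{k-2}$ have degrees $2a$ and $2a-2$, we obtain (ii).
\end{proof}

\subsection{Inner derivations}

\begin{lemma}\label{inner}
Let $\g$ be a reductive Lie algebra or one of the superalgebras of Section~\ref{facts}. Every good grading of $\g$ is given by $\ad H$ for a semisimple element $H\in\gev$, with two modifications. For $\psl(n|n)$ one takes $H\in\gl(n|n)_{\bar0}$, and for $\psl(2|2)$ one first applies an element of $SL(W)$.
\end{lemma}

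\begin{proof}
Let $D$ be the derivation which multiplies $\g(j)$ by $j$. It preserves $\gev'$ and $\mathfrak{Z}$. A nonzero homogeneous element of $\mathfrak{Z}$ lies in the kernel of $\ad e$, but not in its image, because $[e,\gev]\subset\gev'$. By goodness it has degree $0$. On the semisimple Lie algebra $\gev'$ we have $D=\ad H_0$ for a semisimple $H_0\in\gev'$. Thus the derivation $\delta=D-\ad H_0$ vanishes on $\gev$. So it commutes with the action of $\gev$, and $[\delta x,y]+[x,\delta y]=0$ for odd $x,y$.

If $\god$ is irreducible, then $\delta$ is a scalar on it, and this scalar is $0$. If $\g^+\not\cong\g^-$, then $\delta$ acts on them by opposite scalars, so $\delta=\ad kz$ for some $k\in\F$. For $\psl(2|2)$, the map $\delta$ comes from an element of $\fsl(W)$. This element is diagonalizable, because $DH_0=0$ implies that $D$ commutes with $\ad H_0$. After conjugating by $SL(W)$ we again have $\delta=\ad kz$.
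\end{proof}

\section{Good $\Z$-gradings for $\gl(m|n)$}\label{secgl}

Let $\g=\gl(m|n)=\operatorname{End}(V)$, where $V=V_0\oplus V_1$; we allow $n=0$. Let $e=e_{p,q}$ be an even nilpotent element whose Jordan types on $V_0$ and $V_1$ are the partitions $p$ and $q$. List the parts of $p$ and $q$ together as $r_1\ge\dots\ge r_N$, placing those of $p$ first in case of a tie.

We recall the pyramids of \cite{EK,H}. A \emph{pyramid} $P\in Pyr(p,q)$ has $N$ rows of boxes. The $j$th row is even or odd according as $r_j$ comes from $p$ or from $q$, and its boxes have the integer abscissas $c_j-r_j+1,\,c_j-r_j+3,\dots,c_j+r_j-1$. The first row is centered and no row overhangs the one below it, that is,
\begin{equation}\label{pyr}
c_1=0,\qquad |c_j-c_{j+1}|\le r_j-r_{j+1}\quad(1\le j<N).
\end{equation}
Label the boxes by a Jordan basis of $V_0$ and $V_1$, so that $e$ shifts each row to the right. Let $h(P)$ multiply each basis vector by the abscissa of its box. Then the rows of $P$ are the strings $L(r_j,c_j)$ of $V$ for the pair $(h(P),e)$.

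\begin{theorem}[{\cite[Theorem 7.2]{H}}]\label{thmgl}
For each $P\in Pyr(p,q)$, the grading $\ad h(P)$ is good for $e_{p,q}$. Every good grading for $e_{p,q}$ is conjugate, under the centralizer of $e_{p,q}$ in $GL(V_0)\times GL(V_1)$, to exactly one of these.
\end{theorem}

\begin{proof}
By Lemma~\ref{inner}, it suffices to consider $\Z$-gradings $\ad H$ with $H\in\gev$ diagonalizable and $[H,e]=2e$. The grading determines $H$ up to adding a scalar. Differences of eigenvalues of $H$ are integers, so we may take the eigenvalues themselves to be integers. Decompose $V_0$ and $V_1$ into strings $L(r_j,c_j)$, and fix the scalar by $c_1=0$. The module
\[
\g=V\otimes V^*=\bigoplus_{i,j}L(r_i,c_i)\otimes L(r_j,-c_j)
\]
is self-dual. By Lemmas \ref{dual} and \ref{key}, it is good if and only if $c_i-c_j\le|r_i-r_j|$ for all $i,j$. By the triangle inequality this is equivalent to \eqref{pyr}, that is, to $H=h(P)$ for a pyramid $P$ and a suitable Jordan basis.

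Any two Jordan bases differ by an element of the centralizer of $e$. Finally, rows of equal length have equal centers by \eqref{pyr}, so the grading determines $P$ by Lemma~\ref{jordan}.
\end{proof}

\begin{corollary}\label{corsl}
The good gradings of $\fsl(m|n)$, $m\ne n$, and of $\psl(n|n)$, $n\ge3$, are exactly those induced by good gradings of $\gl(m|n)$ and $\gl(n|n)$, respectively.
\end{corollary}

\begin{proof}
Let $\g$ be one of these superalgebras. By Lemma~\ref{inner}, a good grading of $\g$ is induced by some $H\in\gl(m|n)_{\bar0}$. For any such $H$, the module $\gl(m|n)$ is the direct sum of $\g$ and a subspace of the center of $\gl(m|n)_{\bar0}$. That subspace has degree $0$ and is therefore good.
\end{proof}

\begin{example}
For $p=(3,1)$ and $q=(4,2)$ we have $r=(4,3,2,1)$. Each difference $c_j-c_{j+1}$ is $-1$, $0$ or $1$, so $e_{p,q}\in\gl(4|6)$ has $27$ good gradings up to conjugacy by its centralizer.
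\end{example}

\section{Good $\Z$-gradings for $\psl(2|2)$}\label{secpsl}

Write $e=(e_1,e_2)\in\fsl(2)\times\fsl(2)$. Let $h$ define a Dynkin grading for $e$, and let $z$ be as in Section~\ref{facts}.

\begin{theorem}\label{thmpsl}
Up to automorphisms fixing $e$, the good gradings of $\psl(2|2)$ for $e$ are the gradings $\ad(h+kz)$, where $k\in\{-1,0,1\}$ if exactly one of $e_1,e_2$ is zero, and $k=0$ otherwise.
\end{theorem}

\begin{proof}
The proof of Corollary~\ref{corsl} shows that the good gradings are the images under $SL(W)$ of those induced by good gradings of $\gl(2|2)$. If $e_1,e_2$ are both zero or both nonzero, all rows have the same length and there is only one pyramid. Otherwise the rows have lengths $2,1,1$, and the two short rows have the same parity and a common center in $\{-1,0,1\}$.
\end{proof}

\begin{remark}\label{rempsl}
For $e=E_{12}+E_{34}$, \cite[Lemma 6.1]{H} admits the gradings with $\deg E_{14}=m$ for $0\le m\le4$. But $E_{13}+E_{24}$ and $E_{31}+E_{42}$ commute with $e$ and have degrees $m-2$ and $2-m$, so only $m=2$ is good. For the other nilpotent elements that lemma agrees with Theorem~\ref{thmpsl}.
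\end{remark}

\section{Good $\Z$-gradings for $\osp(m|2n)$}\label{secosp}

Let $V=V_0\oplus V_1$, where $V_0$ is orthogonal of dimension $m$ and $V_1$ is symplectic of dimension $2n$. We assume $m+2n\ge3$ and allow $n=0$. Put $\g=\osp(m|2n)$ and $K=O(V_0)\times Sp(V_1)$. As a representation of $\gev$,
\begin{equation}\label{adosp}
\g\cong\Lambda^2V_0\oplus(V_0\otimes V_1)\oplus S^2V_1.
\end{equation}
Conjugacy questions are settled by the classical square root trick (cf.\ \cite[\S1.4]{J}).

\begin{lemma}\label{conj}
If two pairs $(H,e)$ and $(H',e')$ of elements of $\gev$ are conjugate under $GL(V_0)\times GL(V_1)$, then they are conjugate under $K$.
\end{lemma}

\begin{proof}
Suppose that $gH=H'g$ and $ge=e'g$. Taking adjoints gives $Hg^*=g^*H'$ and $eg^*=g^*e'$, so $g^*g$ commutes with $H$ and $e$. Being invertible, $g^*g$ has a square root $u$ which is a polynomial in $g^*g$. Then $u$ is self-adjoint and commutes with $H$ and $e$. Hence $gu^{-1}$ lies in $K$ and conjugates the first pair to the second.
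\end{proof}

The Jordan types $(p,q)$ of nilpotent elements of $\gev$ are the \emph{orthosymplectic} partitions, those in which even parts of $p$ and odd parts of $q$ have even multiplicity \cite[\S1.6]{J}. Fix such a partition, and let $J$ be the set of numbers which occur as parts of $p$ or $q$. Call $\ell\in J$ \emph{movable} if either $\ell$ is odd, occurs exactly twice in $p$ and does not occur in $q$, or $\ell$ is even, occurs exactly twice in $q$ and does not occur in $p$. The movable parts form the set $C(p)\cup D(q)$ of \cite{H}.

Let $s=(s_\ell)_{\ell\in J}$ be a family of scalars with $s_\ell=0$ unless $\ell$ is movable. Group the equal parts of $p$ into pairs as far as possible, and do the same for $q$. To a pair $(\ell,\ell)$ attach the module $L(\ell,s_\ell)\oplus L(\ell,s_\ell)^*$, with its natural symmetric form (for $p$) or skew-symmetric form (for $q$). To an unpaired part $\ell$ attach $L(\ell,0)$ with the invariant form $(e^iv,e^jv)=(-1)^i\delta_{i+j,\ell-1}$. This form is symmetric for odd $\ell$ and skew-symmetric for even $\ell$, as required. Identifying the orthogonal sum of these modules with $V$, we obtain elements $h(s)$ and $e_{p,q}$ of $\gev$, the second being independent of $s$.

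The strings of an $\fsl_2$-triple are centered at $0$, so Lemma~\ref{conj} shows that $h(0)$ defines a Dynkin grading. By the same lemma, $(h(s),e_{p,q})$ is conjugate to the pair $(h_{p,q}+z,e_{p,q})$ which \cite{H} attaches to an orthosymplectic pyramid with the same shifts.

\begin{theorem}\label{thmosp}
The element $h(s)$ defines a good $\Z$-grading for $e_{p,q}$ if and only if
\begin{enumerate}[(a)]
\item the numbers $s_\ell$, $\ell\in J$, all lie in $\Z$ or all lie in $\frac12+\Z$;
\item $|s_\ell|\le1$ for $\ell>1$;
\item $|s_k|+|s_\ell|\le|k-\ell|$ for distinct $k,\ell\in J$.
\end{enumerate}
Every good grading for $e_{p,q}$ is conjugate, under the centralizer of $e_{p,q}$ in $K$, to exactly one of these with all $s_\ell\ge0$.
\end{theorem}

\begin{proof}
Let $e=e_{p,q}$. By Lemma~\ref{inner}, it suffices to consider $\ad H$ with $H\in\gev$ diagonalizable and $[H,e]=2e$. Let $\mu_1,\mu_2,\dots$ be the eigenvalues of $H$ on $V$, with multiplicity. By \eqref{adosp}, the degrees of $\g$ are the sums $\mu_i+\mu_j$ with $i\ne j$, together with some of the $2\mu_i$. Since $\dim V\ge3$, they are integers if and only if the $\mu_i$ all lie in $\Z$ or all lie in $\frac12+\Z$. Assume this.

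Decompose $V_0$ and $V_1$ into strings $L_i=L(r_i,c_i)$. Both are self-dual, so by Lemma~\ref{jordan} there is an involution $i\mapsto i'$ such that $L_{i'}$ has the same parity and length as $L_i$, and $c_{i'}=-c_i$. The module $\g$ is also self-dual. By \eqref{adosp}, it is the sum of the products $L_i\otimes L_j$ for $i<j$, the squares $\Lambda^2L_i$ for $L_i\subset V_0$, and the squares $S^2L_i$ for $L_i\subset V_1$. By Lemmas \ref{dual} and \ref{key}, it is good if and only if
\begin{align}
c_i+c_j&\le|r_i-r_j| &&\text{for } i\ne j,\label{c1}\\
c_i&\le0 &&\text{if $L_i\subset V_0$ and $r_i$ is even, or $L_i\subset V_1$ and $r_i$ is odd},\label{c2}\\
c_i&\le1 &&\text{for all other $i$ with $r_i>1$}.\label{c3}
\end{align}
Using the involution, we may replace $c_i$ by $|c_i|$ in \eqref{c2} and \eqref{c3}. Condition \eqref{c1} is empty for $j=i'$, and otherwise it becomes
\begin{equation}\label{c4}
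|c_i|+|c_j|\le|r_i-r_j|\qquad\text{for } j\notin\{i,i'\}.
\end{equation}

Suppose that $\g$ is good and $c_i\ne0$. Then $i'\ne i$, and by \eqref{c4} no third string has length $r_i$. Together with \eqref{c2}, this shows that $r_i$ is movable. Hence $H$ has the same strings as $h(s)$ for exactly one $s$ with all $s_\ell\geq0$. By Lemma~\ref{conj}, an element of $K$ fixing $e$ conjugates $H$ to $h(s)$. As $\g$ has trivial center, the grading determines $H$, and hence $s$.

Finally, let $H=h(s)$ with $s$ arbitrary. The integrality condition is (a), condition \eqref{c2} is automatic, \eqref{c3} is (b), and \eqref{c4} is (c).
\end{proof}

\begin{remark}\label{remosp}
The case-by-case list is read off as follows. By (a), half-integers can occur only if every part is movable. Given (b), condition (c) can fail in only two situations. If $k$ and $\ell=k\pm1$ are both movable, it requires $|s_k|+|s_\ell|\le1$. If $1$ is movable, it requires $|s_1|\le\ell-1-|s_\ell|$ for every $\ell\in J$ with $\ell>1$.

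This is the list of \cite[Theorem 8.3]{H}, except that the first requirement appears there as $|s_k-s_\ell|\le1$. The weaker condition does not suffice. In $\osp(6|4)$ take $p=(3,3)$, $q=(2,2)$ and $s_3=s_2=1$. Then $\god$ has the summand $L(3,1)\otimes L(2,1)$, for which $\tau=1$, so the grading is not good.
\end{remark}

\section{Good $\Z$-gradings for the exceptional basic Lie superalgebras}\label{secexc}

Besides Theorems \ref{thmgl} and \ref{thmosp}, we use the graded Jacobson--Morozov theorem \cite[Lemma 1.1]{EK}: in a $\Z$-graded semisimple Lie algebra, a nonzero element $e$ of degree $2$ belongs to an $\fsl_2$-triple $\{e,h,f\}$ with $h$ of degree $0$. It gives a quick proof of the following fact from \cite{EK}.

\begin{lemma}\label{g2}
Every good grading of $G_2$ for an element $e$ is a Dynkin grading for $e$.
\end{lemma}

\begin{proof}
Let $H$ define the grading. If $e=0$, goodness forces $H=0$. Otherwise take $h$ as above, and a Cartan subalgebra containing $H$ and $h$. We may assume $H\ne h$. Since the rank is two, at most one pair of roots $\pm\gamma$ vanishes on $H-h$. As $e$ has degree $2$ and commutes with $H-h$, it is a root vector, say for $\gamma$. Let $\eta$ be a root orthogonal to $\gamma$. In $G_2$ neither $\gamma+\eta$ nor $\gamma-\eta$ is a root, so the root vectors for $\pm\eta$ commute with $e$. By goodness $\eta(H)=0$. Since $\gamma(H)=2$, the element $H$ is the coroot of $\gamma$.
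\end{proof}

For $F(4)$, write $e=(e_1,e_2)\in\so(7)\times\fsl(2)$, and let $h_2\in\fsl(2)$ define a Dynkin grading for $e_2$.

\begin{theorem}\label{thmexc}
\begin{enumerate}[(i)]
\item For $D(2,1,\alpha)$ and $G(3)$, every good grading is Dynkin.
\item For $F(4)$, every good grading for $e$ is Dynkin unless $e_1$ has Jordan type $(5,1,1)$. In that case there are exactly three good gradings for $e$, up to automorphisms fixing $e$. They are defined by $(h(s),h_2)$ with $s_1=0,2,4$, and the last two are not Dynkin for any element.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{inner}, a good grading is defined by some $H\in\gev$. Each simple ideal of $\gev$ is a direct summand of the module $\g$, so it inherits a good grading. If all these gradings are Dynkin, so is $\ad H$. For $\fsl(2)$ they are Dynkin, since each of the partitions $(2)$ and $(1,1)$ has only one pyramid. With Lemma~\ref{g2} this proves (i).

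Let $\g=F(4)$. The group $O(7)=\{\pm1\}\times SO(7)$ acts on $\so(7)$ through $SO(7)$, and this action lifts to an action of $Spin(7)$ on $\g$. By Theorem~\ref{thmosp} we may therefore assume $H=(h(s),h_2)$ with $s\ge0$. The only orthogonal partitions of $7$ with a movable part are $(3,3,1)$ and $(5,1,1)$. For these, $h(s)$ has eigenvalues $0,\pm a_1,\pm a_2,\pm a_3$ on $\F^7$, where respectively
\[
(a_1,a_2,a_3)=(t+2,t,t-2),\ \ t=s_3\in\{0,1\},\qquad
(a_1,a_2,a_3)=(4,2,t),\ \ t=s_1\in\{0,1,2,3,4\}.
\]
Its eigenvalues on $S$ are $\frac12(\pm a_1\pm a_2\pm a_3)$, and those of $h_2$ on $\F^2$ are integers. So $\god=S\otimes\F^2$ has integer degrees if and only if $a_1+a_2+a_3$ is even, that is, $t$ is even. The only non-Dynkin candidates left are $(5,1,1)$ with $t=2,4$.

For these, $h(s)$ and $e_1$ lie in $\so(5)\times\so(2)$, and $e_1$ is regular in $\so(5)$. Under this subalgebra, $S$ is the sum of two copies of the four-dimensional spin module of $\so(5)$, on which $\so(2)$ acts by opposite characters. The Dynkin degrees of that spin module are $\frac12(\pm4\pm2)=\pm3,\pm1$, so it is a single string. Thus
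\[
S=L(4,t/2)\oplus L(4,-t/2),
\]
while $\F^2$ is $L(2,0)$ or $L(1,0)\oplus L(1,0)$. Hence $\god$ is self-dual, and $\tau(\god)\le t/2-2\le0$ by Lemma~\ref{key}. The module $\gev$ is good by Theorem~\ref{thmosp}, so both gradings are good.

The three elements $h(s)$ have different spectra on $\F^7$, so they are not conjugate. For $t=2,4$, the eigenvalue $t$ has multiplicity two and the eigenvalue $t-2$ has multiplicity one. This is impossible for the semisimple element of an $\fsl_2$-triple.
\end{proof}

\begin{remark}
The two choices of $e_2$ and the two values $t=2,4$ give the four non-Dynkin good gradings of $F(4)$. They contradict \cite[Theorem 5.1]{H}. The proof given there excludes $(3,3,1)$ by a parity argument equivalent to the one above, but omits $(5,1,1)$. This is the subregular orbit of $\so(7)$, whose non-Dynkin good gradings are already noted in \cite[\S2]{EK}.
\end{remark}

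\end{document}
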